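# The 4d Lens Space Index from q-deformed 2d Yang-Mills and the Verlinde Algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the correspondence between the Schur index and $q$-deformed 2d Yang-Mills theory from $S^3$ to every lens space $L(r,s)$. We solve the resulting 2d theory for all $N$ and $r$, and obtain the lens space index of the $T_N$ theories in closed form. Its leading coefficient is the $SU(N)$ Verlinde number at level $r-N$.

## Introduction

This letter extends a duality between four and two dimensions from the three-sphere to all lens spaces. Gadde, Rastelli, Razamat and Yan [1] found that the Schur index of an $SU(N)$ generalized quiver [2] on $S^3\times S^1$ is a correlator of $q$-deformed 2d Yang-Mills theory ($q$YM) at zero area. We determine the 2d theory that replaces $q$YM on $L(r,s)\times S^1$. Its states are weights of $SU(N)$ dressed with roots of unity. It reduces to $q$YM at $r=1$ and to the Verlinde algebra as $q\to0$.

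On $S^3$ the proposal of [1] has since been extended to all three fugacities [3,4] and realized by vertex algebras [5]. In many cases the Schur index has also been summed in terms of quasimodular forms [6,7].

Much less is known about the lens space index [8]. For $SU(2)$ quivers the limit $p\to0$ was analyzed in [9,10], and commuting difference operators acting on the index were constructed in [10,11]. The Coulomb branch limit is conjectured to equal the equivariant Verlinde formula, with tests for $N=2,3$ [12]. For free and Argyres-Douglas theories the index was matched to twisted characters in [13], where it was noted that the orbifold of [8] is incompatible with the chiral algebra supercharge. We use instead the orbifold that commutes with the supercharges of the Schur limit. This choice makes an exact solution possible in every rank.

We first set up the 4d side. The index is

$$\mathcal I=\mathrm{Tr}\,(-1)^F p^{\,j_2+j_1-\mathsf r}\,q^{\,j_2-j_1-\mathsf r}\,t^{R+\mathsf r},$$

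where $\mathsf r$ is the $U(1)_{\mathsf r}$ charge. In the Schur limit $t=q$, the single-letter indices of a half-hypermultiplet and a vector multiplet are $q^{1/2}/(1-q)$ and $-2q/(1-q)$, for any $p$.

Let $\omega=e^{2\pi i/r}$ and $\gcd(r,s)=1$. We quotient by

$$\gamma=\omega^{\,s(j_2+j_1-\mathsf r)+(j_2-j_1+R)},$$

accompanied by gauge and flavor holonomies. This rotates the two planes of $\mathbb C^2\supset S^3$ by $\omega^s$ and $\omega$, so space becomes $L(r,s)$. For $s=-1$ it is the background of [8] with one unit of holonomy for $R+\mathsf r$.

On fugacities $\gamma$ acts by $(p,q,t)\to(\omega^sp,\omega q,\omega t)$, which preserves $t=q$. A letter $q^hz$ with holonomy $\omega^{-m}$ therefore survives when $h\equiv m \pmod r$, and the index is independent of $p$ and $s$. Hypermultiplets must have $m\in\mathbb Z+\frac12$, and vector multiplets $m\in\mathbb Z$.

Set $Q=q^r=e^{2\pi i\tau}$. We combine a holonomy and a fugacity into a *point* $u=(m,\phi)$, with $z=e^{2\pi i\phi}$ and $w=q^mz$. Points add componentwise, and fractional powers are defined through $\tau$ and $\phi$. Put

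$$\vartheta(u)=Q^{\frac12B_2(m/r)}\,z^{\frac mr-\frac12}\,\theta(w),\qquad \theta(w)=(w;Q)_\infty(Q/w;Q)_\infty, \tag{1}$$

where $B_2(x)=x^2-x+\frac16$. The function $\vartheta$ is odd.

A hypermultiplet contributes $1/\vartheta(u)$. For $0<m<r$, the factor $1/\theta$ counts the surviving letters and the monomial is their zeta-regularized vacuum contribution. Counting letters does not fix the fermion parity of the vacuum. We fix it by using (1) for all $m$, and this is part of our definition.

An $SU(n)$ vector multiplet, including its Haar factors, contributes

$$\mathcal V(u)=\eta^{2n-2}\Delta(u)\Delta(-u),\qquad \Delta(u)=\prod_{i<j}\vartheta(u_i-u_j),$$

where $\eta=\eta(\tau)$ is the Dedekind function. Gauging is the operation $\int[du]\,\mathcal V(u)$, where $\int[du]=\frac1{n!}\sum_m\oint$ is taken at fixed $\Sigma u=\sum_iu_i$. The contour integral has unit mass, and $m$ is summed modulo $r$ times the root lattice.

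Let $P\supset P_0$ be the weight and root lattices of $SU(N)$, $\rho$ the Weyl vector and $T$ the maximal torus. A maximal puncture carries a traceless $u$ in

$$\mathcal X=(P/rP_0)\times T,\qquad \kappa\equiv|P/rP_0|=Nr^{N-1}.$$

Two maximal punctures are glued by setting their variables to $u$ and $-u$ and gauging. As in [12], we sum over all classes of $m$ in $P/P_0$. On $S^3$ this multiplies the usual genus $g$ index by $N^g$.

## $SU(2)$ generalized quivers

We begin with rank one, where the main features are already visible. For $X=k\tau+\nu$ with $k,\nu$ real, define

$$e_X(u)=e^{2\pi i(k\phi-\nu m/r)},\qquad \xi=e^{2\pi iX/r}=q^k\omega^\nu,\qquad [X]=\xi^{-1/2}-\xi^{1/2}.$$

The tri-fundamental half-hypermultiplet has $m_i\in\frac12\mathbb Z$ with $m_1+m_2+m_3\in\mathbb Z+\frac12$. Its index is

$$\prod_{\pm,\pm}\frac1{\vartheta(u_3\pm u_1\pm u_2)}=\frac1{2r\eta^2}\sum_X\frac1{[X]}\prod_{i=1}^3\frac{e_X(u_i)-e_X(-u_i)}{\vartheta(2u_i)}. \tag{2}$$

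Here $X$ runs over $L=\mathbb Z\tau+\mathbb Z$, modulo $2r$ and modulo $X\to-X$, with $X\notin r\mathbb Z$. Equation (2) is the simplest case of Theorem 1 below.

For $r=1$ only $k\neq0$ occurs, and (2) is the $SU(2)$ identity of [1]. For $r>1$ there are also terms with $k=0$, in which $[X]=-2i\sin(\pi\nu/r)$.

Gluing two copies of (2) into a closed surface of genus two gives $2r\eta^2\sum_X[X]^{-2}$. We evaluate this using

$$\sum_{\nu=1}^{r-1}[\nu]^{-2}=\frac{1-r^2}{12},\qquad \sum_{\nu=0}^{r-1}[k\tau+\nu]^{-2}=\frac{r^2Q^k}{(1-Q^k)^2}\quad(k\ne0).$$

The result is

$$\mathcal I_{g=2}=\frac16\,\eta^2\left(r-r^3E_2(\tau)\right), \tag{3}$$

with $E_2=1-24Q-\cdots$.

Two things stand out. The leading coefficient is $-\binom{r+1}3$, which is minus the number of genus two conformal blocks of $SU(2)_{r-2}$. Moreover, the power of $r$ in each term equals the modular weight of that term. Both facts will extend to all $N$ and $g$.

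## $SU(N)$ generalized quivers

A *label* is an $N$-tuple $Y=k\tau+\nu$ with $k\in P$ and $\nu\in P/rP_0$. It is *regular* if $Y_i-Y_j\notin r\mathbb Z$ for $i\ne j$. Let $\mathcal Y$ be the set of regular labels modulo permutations, and define

$$A_Y(u)=\det e_{Y_i}(u_j),\qquad D(Y)=\prod_{i<j}[Y_i-Y_j].$$

The point $\varepsilon=(1,-\tau/r)$ satisfies $w(\varepsilon)=1$ and $e_X(j\varepsilon)=\xi^{-j}$.

A puncture is a partition $\Lambda=(n_1\ge n_2\ge\cdots)$ of $N$, with a point $y_a$ for each part. The numbers $m(y_a)-\frac{n_a-1}2$ must all be congruent modulo $1$. Let $y_\Lambda$ be the list of the $N$ points $y_a+j\varepsilon$, with $j=\frac{n_a-1}2,\dots,-\frac{n_a-1}2$. The wave function of the puncture is

$$\psi^\Lambda_Y(y)=\frac{A_Y(y_\Lambda)}{\eta^{N-1}\prod_{a<b}\vartheta(y_a-y_b)^{\min(n_a,n_b)}}. \tag{4}$$

It depends only on the differences of the $y_a$.

For the maximal puncture (4) gives $\psi_Y(u)=A_Y(u)/(\eta^{N-1}\Delta(u))$. For the closed puncture $(N)$ it gives $\psi_Y^\emptyset=D(Y)/\eta^{N-1}$. For the $U(1)$ puncture $(N-1,1)$, put $\delta=y_1-y_2$ and expand the determinant along its last column. This gives

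$$\Lambda_Y(\delta)\equiv\frac{\psi_Y^{(N-1,1)}}{\psi^\emptyset_Y}=\frac1{\vartheta(\delta)}\sum_{l=1}^N\frac{e_{Y_l}(-\delta)}{\prod_{j\ne l}[Y_j-Y_l]}. \tag{5}$$

The functions $\prod_ie_{Y_i}(u_i)$ are the characters of the compact group $\mathcal X$, and the stabilizer of a non-regular label contains a transposition. Hence the $A_Y$ with $Y\in\mathcal Y$ form an orthogonal basis of the antisymmetric functions on $\mathcal X$, and

$$\int[du]\,\mathcal V(u)\,\psi_Y(u)\,\psi_{Y'}(-u)=\kappa\,\delta_{YY'}. \tag{6}$$

### Two Maximal and One $U(1)$ Puncture

The bi-fundamental hypermultiplet is governed by the kernel

$$\mathcal K(u,v)=\eta^{2n-2}\,\frac{\vartheta(\delta)\,\Delta(u)\,\Delta(-v)}{\prod_{i,j}\vartheta(u_i-v_j)},\qquad \delta=\Sigma u-\Sigma v,$$

where $u$ and $v$ are $n$-tuples of points. We diagonalize it with the Frobenius determinant, which was applied to Schur indices on $S^3$ in [14].

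For a function $f$ on $L/r\mathbb Z$, denote its divided difference by

$$f\{Y\}=\sum_l\frac{f(Y_l)}{\prod_{j\ne l}(\xi_l-\xi_j)}.$$

**Lemma.** *Suppose that all holonomies are integers and that $|q|<|z(u_i-v_j)|<1$. Let $Y\in L^n$ have distinct $\xi_i$. Then, at fixed $\Sigma v$,*

$$\int[dv]\,\mathcal K(u,v)A_Y(v)=f\{Y\}\,A_Y(u),\qquad f(X)=\xi^{n-1}e_X(-\delta). \tag{7}$$

*Proof.* Let $F(w,b)=(Q;Q)_\infty^2\,\theta(wb)/(\theta(w)\theta(b))$. It obeys $F(Qw,b)=F(w,b)/b$.

Up to a factor $\exp 2\pi i(m\phi/r+\tau m^2/2r^2)$, the function $\vartheta(u)$ equals $\vartheta_0(w)=Q^{1/12}w^{-1/2}\theta(w)$. The exponent is a quadratic form in $u$, so these factors cancel in $\mathcal K$.

The Frobenius identity [15] reads

$$\det F(w_i/w'_j,b)=\eta^{2n}\,\frac{\vartheta_0(b\prod_i w_i/w_i')}{\vartheta_0(b)}\,\frac{\prod_{i<j}\vartheta_0(w_i/w_j)\,\vartheta_0(w'_j/w'_i)}{\prod_{i,j}\vartheta_0(w_i/w_j')}.$$

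Since $\vartheta_0(b)\simeq\eta^2(1-b)$ near $b=1$, we obtain

$$\mathcal K(u,v)=\lim_{\beta\to1}(1-\beta^r)\det G(u_i-v_j),\qquad G(u)=\beta^mF(w,\beta^r).$$

In particular, $\mathcal K$ depends only on the $w$'s and is invariant under $w\to Qw$ in each of them.

Kronecker's expansion [16] is $F(w,b)=\sum_{k\in\mathbb Z}w^k/(1-bQ^k)$ for $|Q|<|w|<1$. For $0\le m<r$ we also have $x^m/(1-x^r)=\frac1r\sum_{\nu=0}^{r-1}\omega^{-\nu m}/(1-\omega^\nu x)$. Together these give

$$G(u)=\frac1r\sum_{X\in L/r\mathbb Z}\frac{e_X(u)}{1-\beta\xi},\qquad |q|<|z|<1.$$

Both sides have period $r$ in $m$, so this holds for every integer $m$.

By antisymmetry, we may replace $\frac1{n!}\det G$ in the integral by $\prod_iG(u_i-v_i)$. Integrating against $\prod_ie_{Y_i}(v_i)$ at fixed $\Sigma v$ forces the $i$-th Fourier mode to be $Y_i+X$, with a common $X$. Therefore

$$\int[dv]\det G(u_i-v_j)\,A_Y(v)=A_Y(u)\,\frac1r\sum_{X\in L/r\mathbb Z}\frac{e_X(\delta)}{\prod_j(1-\beta\xi\xi_j)}.$$

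The sum converges because $|q|^n<|z(\delta)|<1$. Only the terms $X=-Y_l$ have a pole at $\beta=1$, and they give (7). ∎

### Linear Quivers

Fix a partition $\Lambda$ and an integer $\ell\ge n_1$. The associated *tail* has nodes $i=1,\dots,\ell$ of rank $N_i=\sum_a\min(i,n_a)$, with variables $u^{(i)}$. Neighboring nodes are joined by bi-fundamentals $\prod1/\vartheta(u^{(i-1)}-u^{(i)})$. Each part $n_a$ supplies one fundamental $\prod1/\vartheta(y_a-u^{(n_a)})$.

The first $\ell-1$ nodes are gauged. The last node is an $SU(N)$ flavor group, with variable $u=u^{(\ell)}$ and $\Sigma u=0$. The fixed sums $\Sigma u^{(i)}$ are flavor parameters, which we trade for

$$\delta_i=\Sigma u^{(i-1)}+\sum_{n_a\ge i}y_a-\Sigma u^{(i)}.$$

Call the index $\mathcal T(u)$. It is zero for those classes of $m(u)$ in which the hypermultiplets cannot have half-integer holonomy.

The tail corresponds to a sphere with one maximal puncture, the puncture $\Lambda$, and $\ell$ punctures of type $U(1)$ [2]. For maximal $\Lambda$ and $\ell=1$ it is the free bi-fundamental.

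**Theorem 1.** *For every tail and every $r$,*

$$\mathcal T(u)=\pm\frac1\kappa\sum_{Y\in\mathcal Y}\psi_Y(-u)\,\psi_Y^\Lambda(y)\prod_{i=1}^\ell\Lambda_Y(\delta_i). \tag{8}$$

*The sign depends only on $\Lambda$ and $\ell$, and it is $+$ for maximal $\Lambda$.*

The proof peels off one node at a time, in the spirit of the Cauchy determinant computations of 3d partition functions in [17].

*Proof. Step 1: factorization.* Let $y^{(i)}$ be the list of those $y_a$ with $n_a\ge i$. Then $U^{(i)}=(u^{(i-1)},y^{(i)})$ has $N_i$ entries.

Consider the product $\prod_i\mathcal K(U^{(i)},u^{(i)})$. For $n_a>i$, the denominator $\vartheta(y_a-u^{(i)})$ of the $i$-th kernel cancels, up to sign, against $\Delta(U^{(i+1)})$. What remains of the $y$-$u$ factors is exactly the set of fundamentals of the tail. Also, $\prod_i\Delta(y^{(i)})=\prod_{a<b}\vartheta(y_a-y_b)^{\min(n_a,n_b)}$. Hence

$$\int[du]\,\mathcal V\,\mathcal T\,\psi_Y=\pm\frac{\int\prod_{i=1}^\ell[du^{(i)}]\,\mathcal K(U^{(i)},u^{(i)})\;A_Y(u^{(\ell)})}{\eta^{N-1}\prod_{a<b}\vartheta(y_a-y_b)^{\min(n_a,n_b)}\prod_i\vartheta(\delta_i)}. \tag{9}$$

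The same factorization shows that $\Delta\,\mathcal T$ is a smooth antisymmetric function on $\mathcal X$. By (6), it is enough to show that (9) equals $\pm\psi_Y^\Lambda\prod_i\Lambda_Y(\delta_i)$.

Use (4) and (5) to write this last expression. Both it and (9) are unchanged when all the $Y_i$ are shifted equally, because $\Sigma u=0$ and $\sum_i\delta_i=\sum_an_ay_a$. We may therefore take $Y\in L^N$.

*Step 2: integer holonomies.* Every hypermultiplet has half-integer holonomy. So there is a real $c$ for which all the points

$$\tilde u^{(i)}=u^{(i)}+\left(c+\tfrac i2\right)\varepsilon,\qquad \tilde y_a=y_a+\left(c+\tfrac{n_a-1}2\right)\varepsilon$$

have integer holonomy. This shift preserves every $w$, and hence every $\mathcal K$.

In the new variables each hypermultiplet has $|z|=|q|^{1/2}$. The integral is holomorphic in the flavor fugacities on the connected region where each hypermultiplet has $|q|<|z|<1$. We may thus evaluate it near the configuration in which all $|z(\tilde y_a)|$ are equal and $|z(\tilde u^{(i)}-\tilde y_a)|=R^i$, with $R$ slightly larger than $1$. There the Lemma applies to every kernel.

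*Step 3: induction.* For $Y\in L^{N_i}$, let $S_i(Y)$ be the integral of $A_Y(\tilde u^{(i)})$ against the first $i$ kernels. Put $f_j(X)=\xi^{N_j-1}e_X(-\tilde\delta_j)$. Let $M_i(Y)$ be the determinant with rows indexed by $l$ and columns $\xi_l^{\,h}e_{Y_l}(\tilde y_a)$, for $0\le h<\min(i,n_a)$. We claim that

$$S_i(Y)=\pm f_1\{Y\}\cdots f_i\{Y\}\,M_i(Y). \tag{10}$$

For $i=1$ this is the Lemma.

For $i>1$, the Lemma turns $A_Y(\tilde u^{(i)})$ into $f_i\{Y\}\,A_Y(\tilde u^{(i-1)},\tilde y^{(i)})$. Expand this determinant by Laplace's rule over the sets $J$ of $N_{i-1}$ rows, and use (10) for $i-1$:

$$S_i=\pm f_i\{Y\}\sum_J\epsilon_J\,M_{i-1}(Y_J)\,A_{Y_{J^c}}(\tilde y^{(i)})\prod_{j<i}f_j\{Y_J\}.$$

Here $\epsilon_J$ is the Laplace sign.

Directly from its definition, $f\{Y_J\}$ equals the divided difference over all of $Y$ of the function $f(X)\prod_{l\notin J}(\xi-\xi_l)$. It follows that $\prod_{j<i}f_j\{Y_J\}$ is a symmetric polynomial $\sum_\alpha c_\alpha\xi^\alpha$ in the $\xi_l$ with $l\notin J$. Its coefficients do not depend on $J$. Its degree in each variable is at most $i-1$, and its top coefficient is $\pm\prod_{j<i}f_j\{Y\}$.

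Multiplying $A_{Y_{J^c}}(\tilde y^{(i)})$ by this polynomial gives $\sum_\alpha c_\alpha\det[\xi_l^{\alpha_a}e_{Y_l}(\tilde y_a)]$. For each $\alpha$, the sum over $J$ now reassembles into a single determinant. Its columns are those of $M_{i-1}$ together with $\xi_l^{\alpha_a}e_{Y_l}(\tilde y_a)$ for $n_a\ge i$. Unless every $\alpha_a$ equals $i-1$, two columns coincide. Only the top coefficient survives, which proves (10).

*Step 4: original variables.* Let $\Pi=\prod_l\xi_l$. From $\sum_{n_a\ge i}(n_a-i)=N-N_i$ we find $\tilde\delta_i=\delta_i+(\frac N2-N_i)\varepsilon$. Thus $f_i(X)=\xi^{N/2-1}e_X(-\delta_i)$, and

$$f_i\{Y\}=\Pi^{-1/2}\sum_l\frac{e_{Y_l}(-\delta_i)}{\prod_{j\ne l}[Y_j-Y_l]}.$$

We also have $M_\ell=\pm\Pi^{-c}A_Y(y_\Lambda)$ and $A_Y(\tilde u^{(\ell)})=\Pi^{-c-\ell/2}A_Y(u^{(\ell)})$. The powers of $\Pi$ cancel, and (9) becomes $\pm\psi_Y^\Lambda\prod_i\Lambda_Y(\delta_i)$. For maximal $\Lambda$ no step introduces a sign. ∎

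Cutting any conformal linear quiver of special unitary groups at a node of highest rank produces two tails. Joining the two ends of a tail with maximal $\Lambda$ produces a circular quiver. So (6) and (8) compute the index of all these gauge theories.

### Three Maximal Punctures

The $T_N$ theory has no Lagrangian for $N>2$, and its index must be extracted from a duality. This was done for $T_3$ on $S^3$ in [18], using Argyres-Seiberg duality [19].

We use the generalization of that duality to all $N$ [2]. On one side is the linear quiver with $N-1$ bi-fundamentals of $SU(N)$. On the other side, a subgroup $SU(N-1)$ of one flavor group of $T_N$ is gauged and continued by the quiver $SU(N-2)-\cdots-SU(2)-[1]$.

The second side acts on a function $H$ of the third puncture by

$$\mathcal RH=\int\prod_{i=1}^{N-1}[du^{(i)}]\,\mathcal V(u^{(i)})\;\frac{H(u^{(N-1)},y)}{\prod_{i=2}^{N-1}\prod\vartheta(u^{(i-1)}-u^{(i)})}.$$

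Here $u^{(i)}$ has $i$ entries, with holonomies in $m(y)+\frac{N-1-i}2+\mathbb Z$. The parameters are

$$y=\frac1N\sum_{i=1}^{N-1}\delta_i,\qquad \Sigma u^{(i)}=iy-\delta_1-\cdots-\delta_i,$$

where the $\delta_i$ are arbitrary points with $m(\delta_i)\in\frac N2+\mathbb Z$.

We call $H$ *admissible* if $\Delta H$ is smooth and antisymmetric on $\mathcal X$, as it is for the Lagrangian theories above.

**Theorem 2.** *For all $N$ and $r$ the duality has exactly one admissible solution. Up to the overall sign convention for the vacuum, it is*

$$\mathcal I_{T_N}(u_1,u_2,u_3)=\frac1{Nr^{N-1}}\sum_{Y\in\mathcal Y}\frac{\psi_Y(u_1)\psi_Y(u_2)\psi_Y(u_3)}{\psi_Y^\emptyset}. \tag{11}$$

*Proof.* Take $\Lambda=(N)$ in Step 1, keeping only $N-1$ kernels. The uncancelled denominator $\prod_j\vartheta(y-u_j^{(N-1)})$ is now supplied by $\psi_Y$, so

$$\mathcal R\psi_Y=\frac{\pm1}{\eta^{N-1}\prod_i\vartheta(\delta_i)}\int\prod_{i=1}^{N-1}[du^{(i)}]\,\mathcal K(U^{(i)},u^{(i)})\;A_Y(u^{(N-1)},y).$$

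The function $\psi_Y(u^{(N-1)},y)$ has no poles for $|q|<|z(u_j^{(N-1)}-y)|<|q|^{-1}$. Indeed, the zeros of $\Delta$ in that range are also zeros of $A_Y$. The continuation of Step 2 is therefore allowed.

The integral is that of Step 3 for $i=N$, with the first use of the Lemma omitted. Steps 3 and 4 give

$$\mathcal R\psi_Y=\pm\,\psi_Y^\emptyset\prod_{i=1}^{N-1}\Lambda_Y(\delta_i), \tag{12}$$

with a sign that depends only on $N$.

On the contour, $\psi_Y$ grows at most polynomially in $k$, while $1/D(Y)$ decays exponentially. We may therefore apply $\mathcal R$ to (11) term by term. By (12), the result is (8) for maximal $\Lambda$ and $\ell=N-1$. This is the required duality.

For uniqueness, expand an admissible function as $H=\sum c_Y\psi_Y$, with rapidly decreasing $c_Y$. By (5) and (12), $\prod_i\vartheta(\delta_i)\,\mathcal R\psi_Y$ is a finite sum of Fourier modes $\prod_ie_{Y_{l_i}}(-\delta_i)$. The mode with $l_i=i$ has a nonzero coefficient.

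That mode determines $Y_1,\dots,Y_{N-1}$ modulo $r$. These are distinct, and by tracelessness they determine the label $Y$. So the mode arises from no other element of $\mathcal Y$ and from no other choice of the $l_i$. Hence $\mathcal RH=0$ forces every $c_Y$ to vanish. ∎

## General statement

For a surface of genus $g$ with $n$ punctures, the index is

$$\boxed{\ \mathcal I=\left(Nr^{N-1}\right)^{g-1}\sum_{Y\in\mathcal Y}\left(\psi_Y^\emptyset\right)^{2-2g-n}\prod_{i=1}^n\psi_Y^{\Lambda_i}(y_i)\ } \tag{13}$$

with the overall sign convention of Theorem 1 when non-maximal punctures are present.

By (6), this formula is preserved by gluing. Theorems 1 and 2 therefore establish it for every theory built from tails and copies of $T_N$. They also show that the answer does not depend on the pants decomposition.

For $r=1$, the vector $k-\rho$ is a highest weight, $\psi_Y$ is proportional to the corresponding character, and $D(Y)$ is proportional to its $q$-dimension. The sum over $\nu$ only imposes the selection rule on the holonomies. We recover the result of [1].

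Other surfaces with a maximal puncture follow from S-duality, whenever the sum converges. Attach bi-fundamentals to the maximal puncture, and move the new $U(1)$ punctures next to a puncture $\Lambda$, where they form a tail. Attaching a bi-fundamental multiplies the coefficient of $\psi_Y$ by $\Lambda_Y(\delta)$. This function is not identically zero, so it can be divided out again.

From now on all punctures are maximal and $\chi=2g-2+n>0$. Write

$$\mathcal I=\frac{\eta^{(N-1)(2g-2)}}{\prod_i\Delta(u_i)}\,\mathcal Z,\qquad \mathcal Z=\kappa^{g-1}\sum_{Y\in\mathcal Y}\frac{\prod_iA_Y(u_i)}{D(Y)^\chi}.$$

### Ground States

**Theorem 3.** *$\mathcal Z$ is a power series in $q^{1/2}$ whose coefficients are Laurent polynomials in the flavor fugacities with integer coefficients. If $m_i=\lambda_i+\rho$, with each $\lambda_i$ integrable at level $r-N$, then*

$$\mathcal Z=(-1)^{(g-1)N(N-1)/2}\dim V_g(\lambda_1,\dots,\lambda_n)+O\!\left(q^{\chi(N-1)/2}\right), \tag{14}$$

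*where $V_g$ is the space of $SU(N)_{r-N}$ conformal blocks on the surface.*

*Proof.* Take $k$ dominant. Then $1/D(Y)$ is $q^{(\rho,k)}$ times a power series in $q$, and $(\rho,k)\ge\frac{N-1}2$ unless $k=0$.

The regular labels with $k=0$ are $\nu=\mu+\rho$, with $\mu$ integrable at level $r-N$. For these labels

$$A_Y(u_i)=i^{-N(N-1)/2}\sqrt\kappa\,S_{\lambda_i\mu},\qquad D(Y)=i^{-N(N-1)/2}\sqrt\kappa\,S_{0\mu},$$

where $S$ is the modular matrix. The Verlinde formula [20], $\dim V_g=\sum_\mu S_{0\mu}^{-\chi}\prod_iS_{\lambda_i\mu}$, then gives (14).

For integrality, consider first $T_N$. Fix a dominant $k$, with stabilizer $W_k\subset S_N$. The coefficient of a monomial in $A_Y(u_i)$ is, up to sign, an alternant

$$a_i(\nu)=\sum_{\sigma\in W_k}\mathrm{sgn}(\sigma)\,\omega^{-(\sigma\nu,\,m_i')},$$

where $m_i'$ is a permutation of $m_i$.

By the Weyl character formula for $W_k$, each coefficient in the $q$-expansion of $a_3/D$ is a $W_k$-invariant integer combination of characters of $P/rP_0$. Since $a_1$ vanishes on non-regular labels, the sum over $\mathcal Y$ at fixed $k$ equals $|W_k|^{-1}$ times a sum over all $\nu$. Antisymmetry of $a_2$ lets us replace $a_1/|W_k|$ by a single character. Finally, the sum of a character over $P/rP_0$ is $0$ or $\kappa$, which cancels the prefactor $1/\kappa$.

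An antisymmetric integer series is an integer combination of alternants, and gluing pairs two alternants to $0$ or $\pm1$. Integrality therefore passes to every surface. ∎

The constant term of $\mathcal Z$ vanishes when $r<N$, because no label with $k=0$ is then regular. This is why the Verlinde formula does not appear on $S^3$.

### Summing Over Labels

The infinite sum in (13) can be performed. We have

$$\mathcal Z=\frac{\kappa^{g-1}}{N!}\sum_{\sigma_1,\dots,\sigma_n\in S_N}\mathrm{sgn}(\sigma_1\cdots\sigma_n)\,Z_\chi\Big(\sum_i\sigma_iu_i\Big),$$

$$Z_\chi(v)=\sum_{Y\ \rm regular}\frac{\prod_le_{Y_l}(v_l)}{D(Y)^\chi},$$

where the last sum runs over ordered labels.

Define

$$\Phi(x;u)=-2\pi i\,e^{-2\pi imx/r}\,F(e^{2\pi ix},1/w).$$

As a function of $x$, it has simple poles on $L$, with residue $1$ at the origin. It obeys $\Phi(x+X;u)=e_X(u)\Phi(x;u)$ for $X\in L$.

**Theorem 4.** *$Z_\chi(v)$ vanishes unless $m(v)\in\chi\rho+P_0$. In that case, for generic real $\phi$,*

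$$Z_\chi(v)=(-1)^{N-1}N\sum_\pi\ \underset{x_{N-1}=0}{\rm Res}\cdots\underset{x_1=0}{\rm Res}\ \frac{\prod_{i=1}^{N-1}\Phi(x_i;V_i)}{D(Y)^\chi}. \tag{15}$$

*The sum runs over the $(N-1)!$ maps with $i<\pi(i)\le N$ for $i<N$. Here $Y_N=0$ and $Y_i=Y_{\pi(i)}+x_i$. The point $V_i$ is the sum of $v_i$ and all $v_j$ that are sent to $i$ by iterating $\pi$.*

This is an elliptic analogue of the residue formula of Szenes for Verlinde sums [21], and the proof follows the same strategy.

*Proof.* Translate the label so that $Y_N=0$. Under $Y_l\to Y_l+r$ the summand is multiplied by $(-1)^{\chi(N-1)}e^{-2\pi im(v_l)}$. Summing over $rP/rP_0$ therefore gives the selection rule and the factor $N$. What remains is a sum over distinct nonzero $Y_1,\dots,Y_{N-1}\in L/r\mathbb Z$.

As a function of $Y_1$, the product $D^{-\chi}\Phi(Y_1;v_1)$ has period $r$. It decays exponentially as $|\mathrm{Im}\,Y_1|\to\infty$ along horizontal lines midway between the rows of $L$. Its residues in a period strip thus add up to zero.

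The residues at the lattice points other than $Y_2,\dots,Y_N$ reproduce the sum over $Y_1$. That sum therefore equals

$$-\sum_{j>1}e_{Y_j}(v_1)\ \underset{x_1=0}{\rm Res}\ \Phi(x_1;v_1)\,D^{-\chi}\big|_{Y_1=Y_j+x_1}.$$

In the $j$-th term, $v_j$ has been replaced by $v_j+v_1$. The residue is a product of negative powers of all the remaining $[Y_a-Y_b]$, times a polynomial in the $\cot(\pi(Y_a-Y_b)/r)$. So it again has poles only on the diagonals, decays exponentially, and has the required periodicity. Repeating the argument for $Y_2,\dots,Y_{N-1}$ gives (15). ∎

**Corollary.** *For a closed surface of genus $g\ge2$,*

$$\mathcal I=\sum_{d=0}^{(g-1)N(N-1)}r^{\,d+(g-1)(N-1)}\;\eta^{(2g-2)(N-1)}\,\mathcal E_d(\tau), \tag{16}$$

*where $\mathcal E_d$ is a quasimodular form of weight $d$ that does not depend on $r$.*

*Proof.* We need $Z_\chi(0)$. Since $Z_\chi$ is analytic in $\phi$, this is the constant term of (15) at $m=0$, expanded along a generic line through $\phi=0$.

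In terms of the Eisenstein series $G_{2j}=\sum_{X\in L\setminus0}X^{-2j}$, with Eisenstein summation for $j=1$,

$$\Phi(x;(0,\phi))=\Big(\frac1x-\frac1\phi\Big)\exp\sum_{j\ge1}\frac{G_{2j}}{2j}\left(x^{2j}+\phi^{2j}-(x-\phi)^{2j}\right).$$

Thus the part of $\prod_i\Phi$ of modular weight $J$ is homogeneous of degree $J-(N-1)$ in $(x,\phi)$.

The parameter $r$ enters (15) only through $D$, which is a function of $Y/r$. The coefficient of $r^d$ in $D^{-\chi}$ is homogeneous of degree $-d$, with $d\le(g-1)N(N-1)$. After the $N-1$ residues are taken, the degree in $\phi$ is $J-d$. The constant term therefore has $J=d$. The remaining power of $r$ comes from $\kappa^{g-1}$. ∎

The exponent of $r$ in (16) is the total modular weight of its term, including the factor of $\eta$. The decomposition of a sum of quasimodular forms by weight is unique. Hence the index on $S^3$ determines the index on every lens space: at fixed $\tau$, multiply each homogeneous component by $r$ raised to its weight.

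This gives a meaning to the mixed weights observed on $S^3$ in [6,7]. By (14), the constant terms of the $\mathcal E_d$ are, up to an overall sign, the coefficients of the Verlinde polynomial. Equation (3) is the first example.

## Discussion

We have shown that the Schur index on $L(r,s)\times S^1$ is computed by the 2d theory (13), which contains both $q$YM and the Verlinde algebra. For linear and circular quivers this is an identity for the gauge theory integrals. For $T_N$ the only physical input beyond the definition of the index is the duality of [2,19], and that duality determines the answer.

Affine fusion rules have appeared in lens space indices before: as a selection rule for $SU(2)$ in [9], and in the Coulomb branch limit in [12]. In both cases the level is $r$. Here the level is $r-N$, and the conformal blocks form the first term of a series that is known to all orders.

Our result involves a single superconformal fugacity and gauge algebras of type $A$. Because of the holonomy for $R+\mathsf r$, it does not identify the 2d theory of the slice studied in [9]. It would be interesting to move away from $t=q$, where the Frobenius determinant no longer applies, and to look for a formula that contains both (13) and the equivariant Verlinde algebra. Another open problem is to explain (14) at the level of vector spaces, by identifying the supersymmetric ground states on the lens space with conformal blocks on the Riemann surface.
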